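\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true, allcolors=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\load}{load}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}

\title{Distinct degrees and homogeneous sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$, write $\hom(G)$ for the largest order of a clique or
independent set in $G$, and $f(G)$ for the largest number of different degrees
in an induced subgraph of $G$. Long and Ploscaru proved that
$f(G)\geq (n^2/\hom(G))^{1/3}\cdot e^{-O((\log n)^{2/3})}$ whenever $G$ has $n$
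vertices and $\hom(G)\leq n^{1/2}$.\vspace{2mm}

We give a short, self-contained proof of this theorem, which also removes the
error term. We show that every $n$-vertex graph $G$ satisfies
\[
 f(G)\geq \frac{1}{2000}\cdot
 \min\bigg(\frac{n}{\hom(G)},\ \sqrt[3]{\frac{n^2}{\hom(G)}}\,\bigg).
\]
For $\hom(G)\geq n^{1/2}$ this is best possible up to the constant, and it
proves a conjecture of Narayanan and Tomon.
\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is \emph{homogeneous} if it is a clique or an
independent set, and we put
\[
 \hom(G):=\max\big\{|U| : U\subset V(G)\text{ is homogeneous}\big\}.
\]
By classical results of Erd\H{o}s and Szekeres \cite{ES} and of Erd\H{o}s
\cite{E47}, the least value of $\hom(G)$ among $n$-vertex graphs has order
$\log n$, and random graphs attain this order. Much work in Ramsey theory asks
which features of random graphs are already forced by a small value of
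$\hom(G)$. The feature considered here is the variety of degrees in induced
subgraphs, as measured by
\[
 f(G):=\max_{W\subset V(G)}\big|\{d_{G[W]}(u): u\in W\}\big|.
\]

Erd\H{o}s, Faudree and S\'os \cite{EFS} conjectured that $\hom(G)=O(\log n)$
forces $f(G)=\Omega(n^{1/2})$. Bukh and Sudakov \cite{BS} proved this, and
Jenssen, Keevash, Long and Yepremyan \cite{JKLY} raised the bound to the optimal
$\Omega(n^{2/3})$. For arbitrary graphs, Narayanan and Tomon \cite{NT} obtained
$f(G)=\Omega\big((n/\hom(G))^{1/2}\big)$, and they conjectured that
$f(G)=\Omega(n/\hom(G))$ once $\hom(G)>n^{1/2}$. Their conjecture was verified
in \cite{JKLY} for $\hom(G)=\Omega(n^{9/10})$, and Long and Ploscaru \cite{LP1}
proved it in the whole range with a loss of a factor $\log^{7/2}(n/\hom(G))$.

Below the threshold $n^{1/2}$ the dependence takes a different form. It was
determined in a second paper of Long and Ploscaru, whose main theorem reads as
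follows.

\begin{thm}[Long and Ploscaru \cite{LP2}]\label{thm:LP}
For some absolute constant $C>0$, all $n$-vertex graphs $G$ with
$\hom(G)\leq n^{1/2}$ have
\[
 f(G)\geq \sqrt[3]{\frac{n^2}{\hom(G)}}\cdot e^{-C(\log n)^{2/3}}.
\]
\end{thm}

The proof in \cite{LP2} is an induction with three cases, each of which splits
in two. It relies on a partial decomposition of the graph into clusters of
similar vertices, and on the main technical theorem of \cite{LP1}. Our purpose
is to replace all of this with a single first moment calculation. The resulting
bound is stronger, and it needs no assumption on $\hom(G)$.

\begin{thm}\label{thm:main}
Every graph $G$ on $n\geq 1$ vertices satisfies
\[
 f(G)\geq \frac{1}{2000}\cdot
 \min\bigg(\frac{n}{\hom(G)},\ \sqrt[3]{\frac{n^2}{\hom(G)}}\,\bigg).
\]
\end{thm}

The second term attains the minimum exactly when $\hom(G)\leq n^{1/2}$. Thus
Theorem~\ref{thm:main} gives Theorem~\ref{thm:LP}, with a constant in place of
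the factor $e^{-C(\log n)^{2/3}}$. In the other range it gives the conjecture of
Narayanan and Tomon, which to our knowledge had remained open.

\begin{cor}\label{cor:NT}
If $G$ has $n$ vertices and $\hom(G)\geq n^{1/2}$, then
$f(G)\geq n/(2000\hom(G))$.
\end{cor}

Tur\'an graphs show that only the constant in Corollary~\ref{cor:NT} can be
improved \cite{NT}. For $n^{-1/2}\leq p\leq 1/2$, the random graph $G=G(n,p)$
has $\hom(G)=O(p^{-1}\log n)$ and $f(G)=\Theta\big((pn^2)^{1/3}\big)$ with high
probability \cite{LP1}, so for these graphs Theorem~\ref{thm:main} is sharp to
within a factor $O(\log^{1/3}n)$. When $\hom(G)=O(\log n)$, the bound of
\cite{JKLY} remains better than ours by this factor.\vspace{3mm}

\noindent\textbf{Proof overview.} Let $h=\hom(G)$. We sample $k$ vertices,
choose a random set $W$, and count the \emph{collisions}, meaning the sampled
pairs with equally many neighbours in $W$. If a pair collides with probability
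at most $1/(2k)$, then deleting a vertex from each collision leaves $\Omega(k)$
distinct degrees. Counting collisions goes back to \cite{BS}, where $W$ is
uniform. Two vertices whose neighbourhoods differ on a set $B$ then collide with
probability $O(|B|^{-1/2})$.

To do better, Jenssen, Keevash, Long and Yepremyan \cite{JKLY} biased $W$ by a
random linear combination of neighbourhood vectors, and analysed a pair by
varying one coefficient at a time. This idea also underlies the blended
distributions of \cite{LP1,LP2}, and we adopt it too. In those papers the
coefficients are independent, so similar neighbourhoods pile up on the same
coordinates. We use instead a standard Gaussian vector in the \emph{span} of the
$k$ neighbourhood vectors. The standard deviations $\sigma(w)$ of its
coordinates satisfy $\sum_w\sigma(w)^2\leq k$ however the neighbourhoods
overlap, which is why no clustering is needed. We show that the collision
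probability becomes
\[
 O\Big(|B|^{-3/2}\sum_{w\in B}\sigma(w)\Big).
\]
On average $\sigma(w)$ is at most $\sqrt{k/n}$. To exploit this we discard at
most half of the vertices, before sampling, so that the sets $B$ do not
concentrate on any one vertex. An inequality from \cite{NT} then bounds the
collision probability of a random pair by $O\big((h+\sqrt{hk})/n\big)$. These
two summands give the two terms in Theorem~\ref{thm:main}.\vspace{3mm}

\noindent\textbf{Structure of the paper.} Section~\ref{sec:tools} contains three
elementary lemmas. We construct the set $W$ in Section~\ref{sec:gauss}, choose
the vertices to discard in Section~\ref{sec:load}, and prove
Theorem~\ref{thm:main} in Section~\ref{sec:main}.\vspace{3mm}

\noindent\textbf{Notation.} We write $|G|$ for the number of vertices of $G$.
The neighbourhood of a vertex $u$ is $N_G(u)$, and its indicator vector in
$\R^{V(G)}$ is the \emph{neighbourhood vector} $\mathbf u$. The indicator vector
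of a set $W$ is $\mathbf 1_W$. For vertices $u$ and $v$, possibly equal, we set
\[
 \diver_G(u,v):=N_G(u)\triangle N_G(v)
 \qquad\text{and}\qquad
 D_G(u,v):=|\diver_G(u,v)|.
\]

\section{Tools}\label{sec:tools}

Nothing in this section is new, but the proofs are short and we include them.

\subsection{Graph theory tools}

The Caro--Wei bound states that every graph $G$ has an independent set of size
at least $\sum_v 1/(d_G(v)+1)$. Indeed, this is the expected number of vertices
which precede all their neighbours in a random ordering. The following
consequence is taken from the proof of Theorem~1.1 of Narayanan and Tomon
\cite{NT}. It is the only information about $\hom(G)$ that we use.

\begin{lem}\label{lem:NT}
Every vertex $u$ of a graph $G$ satisfies
\[
 \sum_{v\in V(G)}\frac{1}{D_G(u,v)+1}\leq 2\hom(G).
\]
\end{lem}

\begin{proof}
Let $S=N_G(u)$ and $T=V(G)\setminus S$. If $v\in T$, then every neighbour of $v$
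in $T$ lies in $\diver_G(u,v)$. So the terms with $v\in T$ sum to at most
$\hom(G)$, by the Caro--Wei bound for $G[T]$. If $v\in S$, then every
non-neighbour of $v$ in $S$ lies in $\diver_G(u,v)$, and we argue in the same
way with the complement of $G[S]$.
\end{proof}

\subsection{Probabilistic tools}

Our first probabilistic lemma says that a sum of Bernoulli variables with
increasing means cannot stay at one value for long. It is an instance of the
Margulis--Russo formula \cite{Mar,Rus}.

\begin{lem}\label{lem:russo}
Let $B$ be a finite set and, for $w\in B$, let $q_w:\R\to[0,1]$ be increasing
and continuously differentiable. Under $\bP_z$, let $(X_w)_{w\in B}$ be
independent Bernoulli variables with means $q_w(z)$, and let
$X=\sum_{w\in B}X_w$. Then for every integer $c$,
\[
 \int_{\R}\bP_z(X=c)\sum_{w\in B}q_w'(z)\,dz\leq 2.
\]
\end{lem}

\begin{proof}
Put $Q(z):=\bP_z(X\geq c)+\bP_z(X\geq c+1)\in[0,2]$. Conditioning on $X_w$ shows
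that the partial derivative of $\bP_z(X\geq c)$ with respect to the mean of
$X_w$ is $\bP_z(X-X_w=c-1)$. Hence, by the chain rule,
\[
 Q'(z)=\sum_{w\in B}q_w'(z)\cdot\bP_z\big(X-X_w\in\{c-1,c\}\big)
 \geq \bP_z(X=c)\sum_{w\in B}q_w'(z).
\]
Now integrate over $z$.
\end{proof}

Let $V$ be a finite set and let $E$ be a subspace of $\R^V$ with orthonormal
basis $\mathbf e_1,\ldots,\mathbf e_r$. A \emph{standard Gaussian vector in $E$}
is $\mathbf g=\sum_i Z_i\mathbf e_i$, where the $Z_i$ are independent standard
normal variables. By rotational invariance, its law does not depend on the
basis. The standard deviation of the coordinate $g_w$ is
\[
 \sigma_E(w):=\Big(\sum_{i=1}^r(\mathbf e_i)_w^2\Big)^{1/2},
 \qquad\text{and so}\qquad
 \sum_{w\in V}\sigma_E(w)^2=\dim E.
\]
The numbers $\sigma_E(w)^2$ are known as the leverage scores of $E$ (see e.g.\
\cite{Woo}).

\begin{lem}\label{lem:sigma}
If $F\subset E$ are subspaces of $\R^V$ and $B\subset V$, then
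\[
 \sum_{w\in B}\sigma_E(w)\leq
 \sum_{w\in B}\sigma_F(w)+\sqrt{|B|(\dim E-\dim F)}.
\]
In particular, $\sum_{w\in V}\sigma_E(w)\leq\sqrt{|V|\dim E}$.
\end{lem}

\begin{proof}
Let $F'$ be the orthogonal complement of $F$ in $E$. Then
$\sigma_E^2=\sigma_F^2+\sigma_{F'}^2$, so $\sigma_E\leq\sigma_F+\sigma_{F'}$. By
Cauchy--Schwarz, $\sum_{w\in B}\sigma_{F'}(w)\leq\sqrt{|B|\dim F'}$. For the
last statement take $F=\{\mathbf 0\}$ and $B=V$.
\end{proof}

\section{Distinct degrees through Gaussian vectors}\label{sec:gauss}

Vertices $u$ and $v$ have equally many neighbours in $W$ exactly when
$(\mathbf u-\mathbf v)\cdot\mathbf 1_W=0$. We therefore look for a random set
whose indicator is unlikely to be orthogonal to any given non-zero
$\{-1,0,1\}$-vector in a prescribed subspace.

\begin{dfn}
Given a subspace $E\subset\R^V$, an \textbf{$E$-random set} $W\subset V$ is
generated as follows. First draw a standard Gaussian vector $\mathbf g$ in $E$.
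Then, given $\mathbf g$, place each $w\in V$ in $W$ independently with
probability
\[
 \frac12+\frac1\pi\arctan\bigg(\frac{g_w}{\sigma_E(w)}\bigg),
\]
or with probability $1/2$ if $\sigma_E(w)=0$.
\end{dfn}

As $\mathbf g$ and $-\mathbf g$ have the same law, $\bP(w\in W)=1/2$ for every
$w\in V$. Rounding correlated Gaussians through a fixed function is a familiar
device in semidefinite programming \cite{FL}. We choose the arctangent because
the reciprocal of its derivative is a quadratic, so that second moments are all
we need to control.

\begin{lem}\label{lem:gauss}
Let $E$ be a subspace of $\R^V$ and let $W$ be an $E$-random set. If
$\mathbf b\in E\cap\{-1,0,1\}^V$ has support $B\neq\emptyset$, then
\[
 \bP(\mathbf b\cdot\mathbf 1_W=0)\leq
 \frac{2\pi}{|B|^{3/2}}\sum_{w\in B}\sigma_E(w).
\]
\end{lem}

\begin{proof}
Write $d=|B|$ and $\sigma_w=\sigma_E(w)$. Extending $\mathbf b/\sqrt d$ to an
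orthonormal basis of $E$, we have $\mathbf g=Z\mathbf b/\sqrt d+\mathbf y$,
where $Z$ is standard normal and independent of $\mathbf y$. For $w\in B$ this
gives $\sigma_w^2=\bE[y_w^2]+1/d>0$. Consequently,
\begin{equation}\label{eq:Y}
 Y_w:=\sigma_w+\frac{y_w^2+1/d}{\sigma_w}
 \qquad\text{satisfies}\qquad \bE[Y_w]=2\sigma_w.
\end{equation}

For $w\in B$, let $X_w$ be the indicator of $w\in W$ if $b_w=1$, and of
$w\notin W$ if $b_w=-1$. Then $\mathbf b\cdot\mathbf 1_W=X-c$, where
$X=\sum_{w\in B}X_w$ and $c=|\{w:b_w=-1\}|$. Fix $\mathbf y$, and let $\bP_z$
denote probability given $\mathbf y$ and $Z=z$. Since the arctangent is odd,
under $\bP_z$ the $X_w$ are independent Bernoulli variables with means
\[
 q_w(z)=\frac12+\frac1\pi\arctan\bigg(\frac{b_wy_w+z/\sqrt d}{\sigma_w}\bigg).
\]
All of these functions are increasing. Using
$(b_wy_w+z/\sqrt d)^2\leq(y_w^2+1/d)(1+z^2)$, we find that
\[
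 \frac{1}{q_w'(z)}
 =\pi\sqrt d\,\bigg(\sigma_w+\frac{(b_wy_w+z/\sqrt d)^2}{\sigma_w}\bigg)
 \leq \pi\sqrt d\,(1+z^2)\,Y_w.
\]
Put $Y=\sum_{w\in B}Y_w$, which depends only on $\mathbf y$. The standard normal
density $\varphi$ satisfies $(1+z^2)\varphi(z)\leq 2\varphi(1)<1/2$, so
Cauchy--Schwarz gives
\[
 \sum_{w\in B}q_w'(z)\geq\frac{d^2}{\sum_{w\in B}1/q_w'(z)}
 \geq\frac{d^{3/2}}{\pi(1+z^2)Y}
 \geq\frac{2d^{3/2}}{\pi Y}\cdot\varphi(z).
\]
It now follows from Lemma~\ref{lem:russo} that
\[
 \bP(X=c\mid\mathbf y)=\int_\R\bP_z(X=c)\,\varphi(z)\,dz
 \leq\frac{\pi Y}{2d^{3/2}}\int_\R\bP_z(X=c)\sum_{w\in B}q_w'(z)\,dz
 \leq\frac{\pi Y}{d^{3/2}}.
\]
Taking the expectation over $\mathbf y$ and using \eqref{eq:Y} proves the lemma.
\end{proof}

\section{Balancing neighbourhood differences}\label{sec:load}

We will sum the bound of Lemma~\ref{lem:gauss} over the sets $B=\diver(u,v)$.
The coefficient of $\sigma_E(w)$ in such a sum is governed by the following
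quantity, whose role is similar to that of `pressure' in \cite{LP2}.

\begin{dfn}
The \textbf{load} of a vertex $w$ in a graph $H$ is
\[
 \load_H(w):=\sum_{\substack{(u,v)\in V(H)^2\\ w\in\diver_H(u,v)}}
 D_H(u,v)^{-3/2}.
\]
\end{dfn}

Lemma~\ref{lem:NT} bounds the average load. The next lemma turns this into a
bound at every vertex of a large induced subgraph.

\begin{lem}\label{lem:load}
Let $G$ be a graph on $n\geq1$ vertices and let $h=\hom(G)$. Then $G$ has an
induced subgraph $H$ on $m\geq n/2$ vertices such that
$\load_H(w)\leq 32\sqrt{hm}$ for all $w\in V(H)$.
\end{lem}

\begin{proof}
Put $R=\sqrt{2hn}$. For each induced subgraph $H$ of $G$, including the one with
no vertices, define
\[
 \Psi(H):=\sum_{(u,v)\in V(H)^2}\frac{1}{\sqrt{D_H(u,v)+1}}.
\]
(In \cite{NT} this sum bounds the number of collisions for a uniform set $W$.)
As $\hom(H)\leq h$, Lemma~\ref{lem:NT} and Cauchy--Schwarz show that the terms
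with any fixed $u$ sum to at most $R$. In particular, $0\leq\Psi(H)\leq R|H|$.

Choose $H$ to maximise $\Psi(H)+R|H|$, and let $m=|H|$. Comparing $H$ with $G$
gives $2Rm\geq\Psi(H)+Rm\geq Rn$, so $m\geq n/2$.

Now fix $w\in V(H)$ and compare $H$ with $H-w$. The pairs $(u,v)$ with
$w\in\{u,v\}$ contribute at most $2R$ to $\Psi(H)$. They contribute at most $4R$
to $\load_H(w)$, because $D^{-3/2}\leq 2(D+1)^{-1/2}$ for $D\geq1$. Consider any
other pair, and write $D=D_H(u,v)$. When $w$ is deleted, its term in $\Psi$ is
unchanged if $w\notin\diver_H(u,v)$, and otherwise it grows by
\[
 \frac1{\sqrt D}-\frac1{\sqrt{D+1}}
 =\frac{1}{\sqrt{D(D+1)}\,\big(\sqrt D+\sqrt{D+1}\big)}
 \geq\frac{1}{4D^{3/2}}.
\]
By the maximality of $H$, we obtain
\[
 R\geq\Psi(H-w)-\Psi(H)\geq\frac{\load_H(w)-4R}{4}-2R.
\]
Therefore $\load_H(w)\leq16R\leq32\sqrt{hm}$.
\end{proof}

\section{Main Theorem}\label{sec:main}

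It remains to sample the vertices and count their collisions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\hom(G)$ and $K=\min\big(n/h,(n^2/h)^{1/3}\big)$. Since $f(G)\geq1$, we
may assume that $K\geq2000$. Put $k=\lfloor K/250\rfloor$, so that
$k\geq K/500\geq 4$. Let $H$ be the subgraph given by Lemma~\ref{lem:load}, with
vertex set $V$ of size $m\geq n/2$. From now on all neighbourhoods are taken in
$H$.

Choose $u_1,\ldots,u_k\in V$ independently and uniformly at random, allowing
repetitions. Let $E\subset\R^V$ be the span of their neighbourhood vectors
$\mathbf u_1,\ldots,\mathbf u_k$ and, given these choices, let $W$ be an
$E$-random set. Call a pair of indices $i<j$ a \emph{collision} if
$\mathbf u_i\cdot\mathbf 1_W=\mathbf u_j\cdot\mathbf 1_W$. By symmetry, every
pair is a collision with the same probability $\rho$.\vspace{3mm}

\noindent\textbf{Claim:} $\rho\leq\big(72h+403\sqrt{hk}\,\big)/n$.\vspace{3mm}

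To prove this, fix $u_3,\ldots,u_k$ and let $F$ be the span of
$\mathbf u_3,\ldots,\mathbf u_k$. Condition also on $u_1$ and $u_2$, and write
$B=\diver_H(u_1,u_2)$. The vector $\mathbf u_1-\mathbf u_2$ lies in
$E\cap\{-1,0,1\}^V$ and has support $B$, while $\dim E-\dim F\leq2$. If
$B\neq\emptyset$, then by Lemmas~\ref{lem:gauss} and~\ref{lem:sigma} the
conditional probability that the pair $1,2$ is a collision is at most
\[
 \frac{2\pi}{|B|^{3/2}}\bigg(\sqrt{2|B|}+\sum_{w\in B}\sigma_F(w)\bigg)
 \leq\frac{18}{|B|+1}+2\pi\sum_{w\in B}\frac{\sigma_F(w)}{|B|^{3/2}}.
\]
The right-hand side is also a valid bound when $B=\emptyset$, as the sum is then
empty and the first term exceeds $1$.

We now average over the $m^2$ choices of $(u_1,u_2)$, noting that $F$ does not
depend on them. By Lemma~\ref{lem:NT}, the first term has average at most
$36h/m$. By Lemmas~\ref{lem:load} and~\ref{lem:sigma}, the second has average
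\[
 \frac{2\pi}{m^2}\sum_{w\in V}\load_H(w)\cdot\sigma_F(w)
 \leq\frac{2\pi}{m^2}\cdot32\sqrt{hm}\cdot\sqrt{mk}
 =\frac{64\pi\sqrt{hk}}{m}.
\]
These bounds hold for all $u_3,\ldots,u_k$. As $m\geq n/2$ and $128\pi<403$, the
claim follows.\vspace{3mm}

Our choice of $k$ ensures that $kh/n\leq 1/250$ and
$k^{3/2}h^{1/2}/n\leq250^{-3/2}$, so
\[
 k\rho\leq\frac{72}{250}+\frac{403}{250^{3/2}}<\frac12.
\]
Take the indices $i$ with $u_i\in W$, whose expected number is $k/2$, and
discard the larger index of every collision. The surviving indices give vertices
of $W$ with pairwise distinct degrees in $H[W]=G[W]$, so there are at most
$f(G)$ of them. Taking expectations, we conclude that
\[
 f(G)\geq\frac k2-\binom k2\rho\geq\frac k4\geq\frac{K}{2000}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
B.~Bukh and B.~Sudakov, Induced subgraphs of Ramsey graphs with many distinct
degrees, \emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 612--619.

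\bibitem{E47}
P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math.
Soc.} \textbf{53} (1947), 292--294.

\bibitem{EFS}
P.~Erd\H{o}s, Some of my favourite problems in various branches of
combinatorics, \emph{Matematiche (Catania)} \textbf{47} (1992), 231--240.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry,
\emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{FL}
U.~Feige and M.~Langberg, The RPR$^2$ rounding technique for semidefinite
programs, \emph{J. Algorithms} \textbf{60} (2006), 1--23.

\bibitem{JKLY}
M.~Jenssen, P.~Keevash, E.~Long and L.~Yepremyan, Distinct degrees in induced
subgraphs, \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), 3835--3846.

\bibitem{LP1}
E.~Long and L.~Ploscaru, Distinct degrees and homogeneous sets, \emph{J. Combin.
Theory Ser. B} \textbf{159} (2023), 61--100.

\bibitem{LP2}
E.~Long and L.~Ploscaru, Distinct degrees and homogeneous sets II,
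arXiv:2409.14134 (2024).

\bibitem{Mar}
G.~A.~Margulis, Probabilistic characteristics of graphs with large connectivity,
\emph{Problemy Peredachi Informatsii} \textbf{10} (1974), 101--108.

\bibitem{NT}
B.~Narayanan and I.~Tomon, Induced subgraphs with many distinct degrees,
\emph{Combin. Probab. Comput.} \textbf{27} (2018), 110--123.

\bibitem{Rus}
L.~Russo, On the critical percolation probabilities, \emph{Z. Wahrsch. Verw.
Gebiete} \textbf{56} (1981), 229--237.

\bibitem{Woo}
D.~P.~Woodruff, Sketching as a tool for numerical linear algebra, \emph{Found.
Trends Theor. Comput. Sci.} \textbf{10} (2014), 1--157.

\end{thebibliography}

\end{document}
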